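\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\newcommand{\Gp}{G_n^{\,\prime}(q)}
\begin{document}

\begin{center}
{\LARGE Spectral Projectors and the Fusion Procedure\\[2mm]
for the Hecke--Clifford Algebra}\\[8mm]
\parbox{4.6in}
{We give a short proof of the theorem of Jones and Nazarov which produces the
$q$-analogues of the projective Young symmetrizers by fusion. On the fusion
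variety, their singular product equals a regular vector with a regular spectral
projector applied to it. The same formula gives the column property of the
symmetrizers by comparing a simple pole with a double zero. The construction of
the irreducible modules then follows.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\section{Introduction}

The Young symmetrizers of the symmetric group $S_n$ are limit values of certain
ordered products of solutions of the Yang--Baxter equation. Individual factors
have poles at the limit point, but the poles cancel when the point is
approached in a suitable way. This is the {\it fusion procedure}, which goes
back to Jucys \cite{Ju} and Cherednik \cite{Ch}. For its Hecke algebra versions
see \cite{N2,Gr,GNP}.

Nazarov \cite{N1} carried the procedure over to the projective representations
of $S_n$. Jones and Nazarov \cite{JN} found its $q$-analogue in the
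Hecke--Clifford algebra $G_n(q)$ of Olshanski \cite{Ol}. They attach to each
standard shifted tableau $\Lambda$ a rational function $\psi_\Lambda(x)$ with
values in $G_n(q)$, in one variable for each box. They restrict it to a variety
$\cF$, given by one equation for each pair of boxes adjacent in a row. Their
main theorem \cite[Theorem 4.4]{JN} says that the restriction is regular on an
explicit open subset $\cF\cap\cY$ and does not vanish at a special point. The
value $\psi_\Lambda$ at that point has the row and column divisibility
properties of a Young symmetrizer \cite[Section 5]{JN}, and it yields all
irreducible $G_n(q)$-modules \cite[Theorems 6.2 and 6.7]{JN}. The aim of this
paper is to prove the main theorem, and these further results, more simply.

The proof in \cite{JN} follows \cite{N1}. The product is rearranged by the
Yang--Baxter equation, an idempotent is inserted next to each singular factor,
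and the pole of the resulting triple product is removed by a calculation. The
column property needs a second calculation, with four factors, and a long
induction along the rows. We know of no other proof of this regularity theorem.
A different fusion procedure, in which the variables are evaluated one after
another, was introduced by Molev \cite{Mo}. It was extended to the Sergeev
algebra in \cite{KMS}, and to $G_n(q)$ by Jing, Kashuba, Liu, Molev and Zhang
\cite{JKLMZ}. The proof in \cite{JKLMZ} is short, but it treats an iterated
limit rather than regularity along $\cF$, and it takes the modules of
\cite[Section 6]{JN} as input. These modules can also be constructed without
fusion, by defining the action of the generators directly; see Shi and Wan
\cite{SW}.

We never compute with a singular factor. As in \cite{JN}, the value
$\psi_\Lambda(x)$ is an eigenvector in a principal series module of the affine
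Sergeev algebra. For generic $x\in\cF$ it lies in a submodule whose eigenspaces
are labelled by the row standard tableaux. No other such tableau has the same
sequence of contents as $\Lambda$. So the projector onto the eigenspace of
$\Lambda$ has no pole, and regularity follows.

The tools here are known. Eigenvector bases of the principal series, and modules
induced from rows, are standard for affine Hecke algebras; see Rogawski
\cite{Ro}. So is the use of a weight of minimal multiplicity to single out an
irreducible quotient. For the degenerate affine Sergeev algebra see Hill, Kujawa
and Sussan \cite{HKS}. Our projectors are interpolation polynomials of the kind
used by Murphy \cite{Mu}. What we add is the use of these tools to prove
regularity along $\cF$ and the column property.

In Section 2 we define the functions $\psi_\Lambda(x)$. The only computations in
the algebra concern two adjacent indices, and the Yang--Baxter equation does not
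have to be verified. In Section 3 we prove the main theorem, Theorem
\ref{fusion}, by the explicit formula (\ref{formula}). In Section 4 we obtain the
divisibility properties, and in Section 5 the irreducible modules. No result of
\cite{JN} is assumed. Apart from elementary facts on Clifford algebras we quote
two results. One is the basis theorem for the affine Sergeev algebra, which
already underlies the definition of the principal series. The other is an
enumerative identity of Schur, used only in Theorem \ref{structure}.

\section{The Affine Sergeev Algebra and its Principal Series}

Let $\KK$ be the algebraic closure of $\CC(q)$ and put $\ve=q-q^{-1}$. Until
Section 5 all algebras are over $\KK$. The algebra $G_n(q)$ has even generators
$T_1,\ldots,T_{n-1}$ and odd generators $C_1,\ldots,C_n$. The $T_k$ obey the
braid relations, the $C_k$ anticommute, and
$$
T_k^2=\ve T_k+1,\quad C_k^2=-1,\quad T_kC_k=C_{k+1}T_k,\quad
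T_kC_l=C_lT_k\ \ (l\ne k,k+1).
$$
Let $\Cl$ be the subalgebra generated by the $C_k$, and $\cC$ its basis of
ordered words. Put $D_k=C_kC_{k+1}$, so that $D_k^2=-1$. Since
$T_k^{-1}=T_k-\ve$, we have
\begin{equation}\label{TC}
T_kC_{k+1}=C_kT_k-\ve(C_k-C_{k+1}),\qquad T_kD_k+D_kT_k=\ve(D_k-1).
\end{equation}
Hence $T_k\,\Cl\subset\Cl\,T_k+\Cl$, and $T_k-\ve D_k$ obeys the same quadratic
relation as $T_k$.

The {\it affine Sergeev algebra} is obtained by adjoining commuting invertible
elements $X_1,\ldots,X_n$ with the relations
\begin{equation}\label{affine}
X_{k+1}=(T_k-\ve D_k)X_kT_k,\qquad C_kX_k=X_k^{-1}C_k,
\end{equation}
where also $X_l$ commutes with $T_k$ for $l\ne k,k+1$ and with $C_k$ for
$l\neq k$. The elements $Y_k=X_k+X_k^{-1}$ commute with $\Cl$. By the two
quadratic relations,
\begin{equation}\label{XT}
X_kT_k=(T_k-\ve-\ve D_k)X_{k+1},\qquad
X_{k+1}T_k=(T_k-\ve D_k)X_k+\ve X_{k+1}.
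\end{equation}

The basis theorem says that the elements $C\,T_wX_1^{e_1}\cdots X_n^{e_n}$ with
$C\in\cC$, $w\in S_n$ and $e_1,\ldots,e_n\in\mathbb Z$ form a basis of this
algebra. See \cite[Theorem 2.2]{BK} and the remark on reordering which follows
it; the generators $C_k$ there differ from ours by a factor $\sqrt{-1}$. In
particular the $C\,T_w$ form a basis of $G_n(q)$. An element of $G_n(q)$ has
{\it leading term} $T_w$ if it differs from $T_w$ by a combination of elements
$C\,T_u$ with $u$ shorter than $w$.

For a non-zero scalar $y$ write $\hat y=y+y^{-1}$. Then
$\hat y-\hat z=(y-z)(yz-1)/yz$. For $\hat y\ne\hat z$ put
\begin{gather*}
\psi_k(y,z)=T_k+\frac{\ve}{y^{-1}z-1}+\frac{\ve}{yz-1}\,D_k,\\
\beta(y,z)=1-\ve^2\Bigl(\frac{yz}{(y-z)^2}+\frac{yz}{(yz-1)^2}\Bigr)
=1-\ve^2\,\frac{\hat y\hat z-4}{(\hat y-\hat z)^2}\,.
\end{gather*}
Let $\kappa(u)=2(u+u^{-1})/(q+q^{-1})$. If $\hat y=\kappa(u)$, then expanding the
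numerator below gives
\begin{equation}\label{beta}
\beta(y,z)=
\frac{\bigl(\hat z-\kappa(q^2u)\bigr)\bigl(\hat z-\kappa(q^{-2}u)\bigr)}
{(\hat z-\hat y)^2}\,.
\end{equation}

\begin{lemma}\label{ranktwo}
a) We have $\psi_k(z,y)\,\psi_k(y,z)=\beta(y,z)$.

\noindent
b) If $X_k,X_{k+1}$ have eigenvalues $y^{-1},z^{-1}$ on a vector $v$, then they
act on $\psi_k(y,z)\,v$ as $z^{-1},y^{-1}$.
\end{lemma}

\begin{proof}
Write $\psi_k(y,z)=T_k+f+gD_k$. Exchanging $y$ and $z$ keeps $g$ and replaces
$f$ by $-\ve-f$. By (\ref{TC}) the product in (a) is
$1-f(f+\ve)-g(g+\ve)=\beta(y,z)$. On $D_kv$ the eigenvalues of $X_k,X_{k+1}$ are
$y,z$. So (\ref{XT}) gives
\begin{align*}
X_k\,\psi_k(y,z)\,v&=
\bigl(z^{-1}T_k+fy^{-1}-\ve z^{-1}+(gy-\ve z^{-1})D_k\bigr)v,\\
X_{k+1}\,\psi_k(y,z)\,v&=
\bigl(y^{-1}T_k+(f+\ve)z^{-1}+(gz-\ve y^{-1})D_k\bigr)v.
\end{align*}
Now use $fz=(f+\ve)y$ and $gyz=g+\ve$.
\end{proof}

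Fix a strict partition $\lambda$ of $n$ with $\ell$ parts. Its shifted diagram
consists of the boxes $a=(i,j)$ with $1\le i\le\ell$ and $i\le j<i+\lambda_i$.
The {\it content} of $a$ is $c(a)=j-i$. Two boxes form a {\it skew pair} if one
is strictly above and strictly to the right of the other. Their contents then
differ by at least $2$.

A {\it tableau} $\Theta$ is a bijection from the boxes to $\{1,\ldots,n\}$, that
is, an ordering of the boxes. We write $\Theta_k$ for the box with entry $k$. A
tableau is {\it row standard} if it increases along the rows, and
{\it standard} if it also increases down the columns. Let $\Lambda^r$ and
$\Lambda^c$ be the standard tableaux filled consecutively by rows and by columns.
The group $S_n$ acts on the entries. Put $\Delta=w_0\Lambda^c$, where $w_0$ is
the longest permutation, and define $w_\Theta\in S_n$ by
$w_\Theta\Delta=\Theta$.

A {\it step} $\Theta\to s_k\Theta$ reverses the order of the boxes
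$\Theta_k,\Theta_{k+1}$ and of no other pair. The shortest paths from $\Theta$ to
$w\Theta$ correspond to the reduced decompositions of $w$. Such a path reverses
once each pair on which its two ends disagree, and reverses no other pair.

A {\it point} $x=(x_a)$ assigns a non-zero scalar to each box. It is
{\it generic} if the $\hat x_a$ are pairwise distinct, and $\cX$ denotes the set
of generic points. We allow coordinates in an extension field of $\KK$, with all
scalars extended accordingly. Let $M_x$ be the module over the affine Sergeev
algebra induced from the character $X_k\mapsto x_{\Delta_k}^{-1}$. By the basis
theorem $M_x$ is $G_n(q)$ with the left regular action. The matrix entries of
each $X_k^{\pm1}$ in the basis $C\,T_w$ are Laurent polynomials in $x$ over
$\CC(q)$. We say that $v\in M_x$ has {\it weight} $\Theta$ if
$X_kv=x_{\Theta_k}^{-1}v$ for all $k$. Thus $1$ has weight $\Delta$.

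For $x\in\cX$, attach to each step $\Theta\to s_k\Theta$ the factor
$\psi_k(x_{\Theta_k},x_{\Theta_{k+1}})$. The {\it product along a path} is the
product of these factors, with later steps on the left. Along a shortest path
from $\Theta$ to $w\Theta$ it has leading term $T_w$. Define $\psi_\Theta(x)$ as
the product along a shortest path from $\Delta$ to $\Theta$. For standard
$\Theta$ this is the function of \cite[Section 4]{JN}, where one particular path
is used and the variables are numbered by the entries of $\Theta$.

\begin{propos}\label{generic}
Let $x\in\cX$.

\noindent
a) We have $M_x=\bigoplus_\Theta\Cl\,\psi_\Theta(x)$, and $Y_k$ acts on the
summand of $\Theta$ as $\hat x_{\Theta_k}$.

\noindent
b) The vector $\psi_\Theta(x)$ is the only one of weight $\Theta$ with leading
term $T_{w_\Theta}$. In particular it does not depend on the shortest path.

\noindent
c) If $a=\Theta_k$ and $b=\Theta_{k+1}$, then
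$$
\psi_k(x_a,x_b)\,\psi_\Theta(x)=
\begin{cases}
\psi_{s_k\Theta}(x)&\text{if }\ \Delta(a)<\Delta(b),\\
\beta(x_a,x_b)\,\psi_{s_k\Theta}(x)&\text{if }\ \Delta(a)>\Delta(b).
\end{cases}
$$
\end{propos}

\begin{proof}
Choose one shortest path for each $\Theta$. By Lemma \ref{ranktwo}(b) the vector
$\psi_\Theta(x)$ has weight $\Theta$. The leading terms show that the vectors
$C\psi_\Theta(x)$ form a basis, which gives (a). Different summands have
different eigenvalues of $(Y_1,\ldots,Y_n)$. So a vector of weight $\Theta$ lies
in $\Cl\,\psi_\Theta(x)$ and is determined by its coefficient at $T_{w_\Theta}$.
This gives (b). In the first case of (c) the step prolongs a shortest path from
$\Delta$. For the second case, apply the first to $s_k\Theta$ and use Lemma
\ref{ranktwo}(a).
\end{proof}

\section{The Elements \boldmath{$\psi_\Lambda$}}

Let $\cY$ be the open set of points $x$ such that
$$
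\hat x_a\ne\hat x_b\ \text{ if }\ c(a)\ne c(b),\qquad
\beta(x_a,x_b)\ne0\ \text{ if }\ |c(a)-c(b)|\ge2.
$$
Let $\cF$ be the set of points such that $\beta(x_a,x_b)=0$ whenever $a,b$ are
adjacent in a row. In \cite{JN} it is also required that $x_a+x_b\ne0$ for these
pairs; we do not need this restriction. Put $\cF^\circ=\cF\cap\cY\cap\cX$.

Write $[m]=(q^{2m}-q^{-2m})/(q^2-q^{-2})$, and let $\FF\subset\KK$ be generated
over $\CC(q)$ by square roots of $[2],\ldots,[n]$. The {\it special point} $\bq$
has the coordinates
$$
q_a=[m+1]-[m]-\ve\sqrt{[m+1][m]}\in\FF,\qquad m=c(a).
$$
Changing the sign of the root inverts $q_a$, and
$\hat q_a=\kappa(q^{2m+1})$. So $q_a=1$ for $m=0$, and $q_a\ne q_a^{-1}$ for
$m>0$. Note that $\kappa(u)=\kappa(u')$ only for $u'=u^{\pm1}$. By (\ref{beta}),
for $c(a)\neq c(b)$ we therefore have $\beta(q_a,q_b)=0$ exactly when
$|c(a)-c(b)|=1$. Thus $\bq\in\cF\cap\cY$.

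The first lemma allows us to pass to limits from $\cF^\circ$.

\begin{lemma}\label{curve}
Let $z\in\cF\cap\cY$ have coordinates in $\KK$, and fix a row $r$. There is a
point $x(h)\in\cF^\circ$ with coordinates in $\KK[[h]]$ such that $x(0)=z$, the
coordinates in row $r$ are constant, and $\hat x_a(h)=\hat z_a+O(h^2)$ for all
$a$. For $z=\bq$ we can arrange that $x_{(i,i)}(h)-1$ has order exactly one for
each $i\ne r$. In particular $\cF^\circ$ is Zariski dense in $\cF\cap\cY$.
\end{lemma}

\begin{proof}
By (\ref{beta}), moving one box along a row changes $\hat z_a=\kappa(u)$ to
$\kappa(q^{\pm2}u)$. No value is repeated in a row, as $z\in\cY$. Hence there are
$u_i\in\KK^*$ with $\hat z_a=\kappa(q^{2c(a)}u_i)$ for all $a$ in row $i$. For
$z=\bq$ take $u_i=q$. Prescribe
$$
\hat x_a(h)=\kappa\bigl(q^{2c(a)}u_i\,(1+(i-r)h^2)\bigr).
$$
The discriminant $\hat x_a(h)^2-4$ is a series in $h^2$, so it is a square in
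$\KK[[h]]$. We can thus solve for $x_a(h)$ with $x_a(0)=z_a$. The point $x(h)$ is
in $\cY$ because $z$ is, and in $\cF$ by (\ref{beta}). It is generic, because for
$i\ne i'$ the series $1+(i-r)h^2$ is not a constant multiple of
$(1+(i'-r)h^2)^{\pm1}$. The assertion on orders follows from $\kappa'(q)\ne0$ and
$\hat y-2=(y-1)^2/y$. Finally, a polynomial vanishing at the $\KK$-points of
$\cF^\circ$ vanishes at $x(h)$ by the Nullstellensatz, and hence at $z$.
\end{proof}

For row standard tableaux write $\Xi\sim\Theta$ if $c(\Xi_m)=c(\Theta_m)$ for all
$m$. The set $\Theta[m]=\{\Theta_1,\ldots,\Theta_m\}$ consists of an initial
segment of each row of the diagram. We call these segments its rows.

\begin{lemma}\label{contents}
Let $\Xi\sim\Theta$ be different, and let $m$ be the largest entry with
$\Xi_m\ne\Theta_m$. Then $\Xi_m$ and $\Theta_m$ end two rows of $\Theta[m]$ of
the same length. In particular $\Theta$ is not standard.
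\end{lemma}

\begin{proof}
We have $\Xi[m]=\Theta[m]$, and both boxes end rows of this set. A row ending at
$a$ has length $c(a)+1$. If $\Theta$ is standard, then $\Theta[m]$ is the diagram
of a strict partition, so its non-empty rows have distinct lengths.
\end{proof}

The next proposition is the key step.

\begin{propos}\label{projector}
For each row standard $\Theta$ there is a function $F_\Theta(x)$ with values in
$G_n(q)$, rational over $\CC(q)$ and regular on all of $\cY$, such that
$$
F_\Theta(x)\in\psi_\Theta(x)+
\sum_{\Xi\sim\Theta,\ \Xi\ne\Theta}\Cl\,\psi_\Xi(x)
\qquad\text{for }x\in\cF^\circ.
$$
\end{propos}

\begin{proof}
Let $\Gamma$ be the row standard tableau obtained by filling the rows
consecutively from the bottom row to the top one. It disagrees with $\Delta$
exactly on the pairs in one row and on the skew pairs. Neither kind of pair has
equal contents, so $\psi_\Gamma(x)$ is regular on $\cY$.

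Let $x\in\cF^\circ$ and let $\Xi$ be row standard. If $s_k\Xi$ is not row
standard, then $b=\Xi_{k+1}$ is the right neighbour of $a=\Xi_k$. In that case
$\Delta(a)>\Delta(b)$ and $\beta(x_a,x_b)=0$. Since $T_k-\psi_k(x_a,x_b)\in\Cl$,
Proposition \ref{generic}(c) gives in all cases
\begin{equation}\label{stable}
T_k\,\Cl\,\psi_\Xi(x)\subset\Cl\,\psi_\Xi(x)+\Cl\,\psi_{s_k\Xi}(x),
\end{equation}
where the last term is omitted unless $s_k\Xi$ is row standard.

Write $\Theta=w\Gamma$ and take a shortest path from $\Gamma$ to $\Theta$. By
Proposition \ref{generic}(c), the product along it sends $\psi_\Gamma(x)$ to
$d_\Theta(x)\,\psi_\Theta(x)$. Here $d_\Theta(x)$ is the product of the
$\beta(x_a,x_b)$ over those reversed pairs on which $\Gamma$ disagrees with
$\Delta$. No pair in one row is reversed, so these are skew pairs. Thus
$d_\Theta(x)^{-1}$ is regular on $\cY$.

The product along the path has leading term $T_w$. By (\ref{stable}), its other
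terms send $\psi_\Gamma(x)$ into the summands of row standard tableaux which are
fewer steps away from $\Gamma$ than $\Theta$ is. Therefore
\begin{equation}\label{expansion}
T_w\,\psi_\Gamma(x)\in d_\Theta(x)\,\psi_\Theta(x)+
\sum_{\Xi\ne\Theta\text{ row standard}}\Cl\,\psi_\Xi(x).
\end{equation}
For each row standard $\Xi\not\sim\Theta$ choose $k=k(\Xi)$ with
$c(\Xi_k)\ne c(\Theta_k)$, and put
\begin{equation}\label{formula}
F_\Theta(x)=\frac1{d_\Theta(x)}\,
\prod_{\Xi\not\sim\Theta}
\frac{Y_k-\hat x_{\Xi_k}}{\hat x_{\Theta_k}-\hat x_{\Xi_k}}
\cdot T_w\,\psi_\Gamma(x),
\end{equation}
where the $Y_k$ act in $M_x$. Their matrix entries are Laurent polynomials in
$x$, and no denominator vanishes on $\cY$. So $F_\Theta(x)$ is regular on $\cY$.
By Proposition \ref{generic}(a), the product over $\Xi$ acts on each summand in
(\ref{expansion}) as a scalar. This scalar is $1$ for $\Theta$, and $0$ for every
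$\Xi\not\sim\Theta$.
\end{proof}

We can now prove the main theorem, \cite[Theorem 4.4]{JN}.

\begin{theor}\label{fusion}
For every standard tableau $\Lambda$ the restriction of $\psi_\Lambda(x)$ to
$\cF$ is regular on $\cF\cap\cY$, where it equals $F_\Lambda(x)$. At each point
of $\cF\cap\cY$ it has leading term $T_{w_\Lambda}$. In particular it does not
vanish at $\bq$.
\end{theor}

\begin{proof}
By Lemma \ref{contents} the sum in Proposition \ref{projector} is empty for
$\Theta=\Lambda$. So $\psi_\Lambda(x)=F_\Lambda(x)$ on the dense subset
$\cF^\circ$ of $\cF\cap\cY$. The leading term is $T_{w_\Lambda}$ on this subset,
and hence on its closure.
\end{proof}

For example, let $\lambda=(2,1)$ and number the variables by the entries of the
only standard tableau. One factor of the projector suffices, and on $\cF^\circ$
we get
$$
\psi_1(x_2,x_1)\,\psi_2(x_3,x_1)\,\psi_1(x_3,x_2)=
\frac{Y_3-\hat x_2}{\hat x_3-\hat x_2}\cdot T_2T_1\,\psi_2(x_2,x_1).
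$$
The right hand side has no pole at $\hat x_1=\hat x_3$.

Let $\Gp$ be the algebra over $\FF$ spanned by the elements $C\,T_w$. For
standard $\Lambda$ define
$$
\psi_\Lambda=F_\Lambda(\bq)\in\Gp.
$$
By continuity $\psi_\Lambda$ is even and has weight $\Lambda$ in $M_\bq$.

\section{On the Divisibility of the Elements \boldmath{$\psi_\Lambda$}}

Two boxes with consecutive entries $k,k+1$ in a standard tableau $\Lambda$ form a
skew pair, or are adjacent in a row, or are adjacent in a column. The tableau
$s_k\Lambda$ is standard in the first case only. The next theorem is
\cite[Proposition 6.1]{JN}; its column case is the hard part of
\cite[Section 5]{JN}.

\begin{theor}\label{action}
Let $\Lambda$ be standard, $a=\Lambda_k$ and $b=\Lambda_{k+1}$.

\noindent
a) If $s_k\Lambda$ is standard, then $\psi_k(q_a,q_b)$ is invertible. It sends
$\psi_\Lambda$ to $\psi_{s_k\Lambda}$ if $\Delta(a)<\Delta(b)$, and to
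$\beta(q_a,q_b)\,\psi_{s_k\Lambda}$ otherwise.

\noindent
b) If $s_k\Lambda$ is not standard, then $\psi_k(q_a,q_b)\,\psi_\Lambda=0$.
\end{theor}

\begin{proof}
The factor $\psi_k(x_a,x_b)$ is regular on $\cY$, and for a skew pair it is
invertible there by Lemma \ref{ranktwo}(a). So part (a), and part (b) for boxes
in one row, follow from Proposition \ref{generic}(c) by continuity.

Let $a=(i,j)$ and $b=(i+1,j)$. The tableau $\Theta=s_k\Lambda$ is row standard,
and on $\cF^\circ$
\begin{equation}\label{column}
\psi_k(x_a,x_b)\,F_\Lambda(x)=\beta(x_a,x_b)\,\psi_\Theta(x).
\end{equation}
Take for $x$ the point $x(h)$ of Lemma \ref{curve}, with $z=\bq$ and $r=i+1$. The
function $\beta(x_a,x_b)$ depends only on $\hat x_a,\hat x_b$ and vanishes at
$\bq$, so it is $O(h^2)$. We will show that $\psi_\Theta(x)=O(h^{-1})$. Setting
$h=0$ in (\ref{column}) then completes the proof.

For $m\ne k$ we have $\Theta[m]=\Lambda[m]$. The only non-empty rows of equal
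length in $\Theta[k]$ are the rows $i$ and $i+1$. Suppose that $\Xi\sim\Theta$
and $\Xi\ne\Theta$. By Lemma \ref{contents}, the tableau $\Xi$ agrees with
$\Theta$ in the entries greater than $k$, and has $k$ in row $i$. Exchange in
$\Xi$ the entries of these two rows of $\Theta[k]$. The result is a row standard
tableau with the same contents, which agrees with $\Theta$ in $k$ as well. By the
same lemma it is $\Theta$. Hence the entry $l=\Theta(i,i)$ stands in $\Xi$ in the
box $(i+1,i+1)$.

The coordinate of $x$ at that box is $1$, so $X_l$ acts on $\Cl\,\psi_\Xi(x)$ as
the identity. Proposition \ref{projector} now gives
$$
(X_l-1)\,F_\Theta(x)=\bigl(x_{(i,i)}^{-1}-1\bigr)\,\psi_\Theta(x).
$$
The left hand side has no pole at $h=0$, and the scalar on the right has order
one. So $\psi_\Theta(x)=O(h^{-1})$.
\end{proof}

A shortest path between two standard tableaux passes through standard tableaux
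only. Thus, by part (a), any two of the elements $\psi_\Lambda$ of shape
$\lambda$ differ by an invertible left factor.

\begin{corol}\label{divisible}
Let $\Lambda$ be standard. Let $b$ be the box immediately to the right of $a$ or
immediately below $a$, and put $\tau=\ve\,(q_a+q_b)/(q_a-q_b)$. Then $\tau\ne0$,
and

\noindent
a) if $a=\Lambda_k$ and $b=\Lambda_{k+1}$, then
$\psi_k(q_b,q_a)\,\psi_\Lambda=\tau\,\psi_\Lambda$;

\noindent
b) if $b$ is below $a$ and $p=\Lambda^c(a)$, then
$\psi_\Lambda\,\psi_{n-p}(q_b,q_a)=\tau\,\psi_\Lambda$.
\end{corol}

\begin{proof}
Both $\hat q_a$ and $\hat q_b$ equal $2$ at $q=1$, so $q_a\ne-q_b$. Since
$\psi_k(q_b,q_a)=\psi_k(q_a,q_b)+\tau$, part (a) restates Theorem
\ref{action}(b).

It suffices to prove (b) for $\Lambda=\Lambda^c$. The antiautomorphism $\alpha$
defined by $T_k\mapsto T_{n-k}$ and $C_k\mapsto C_{n+1-k}$ sends $\psi_k(y,z)$ to
$\psi_{n-k}(y,z)$. Take a shortest path from $\Delta$ to $\Lambda^c=w_0\Delta$,
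apply $w_0$ to its tableaux, and read it backwards. This gives another such path,
and $\alpha$ carries the product along the first to the product along the second.
By Proposition \ref{generic}(b) and continuity, $\alpha$ fixes
$\psi_{\Lambda^c}$. Now apply $\alpha$ to (a) with $k=p$.
\end{proof}

This contains \cite[Corollaries 5.2, 5.7 and 5.8]{JN}. It also contains
\cite[Theorem 5.6]{JN}, which is the left divisibility in (a) for an element
$\theta_{\Lambda^c}$. That element is obtained from $\psi_{\Lambda^c}$ by
removing on the right the product along a shortest path from $\Delta$ to
$w_0\Lambda^r$. This path reverses only skew pairs, so the product is invertible.

\section{The \boldmath{$\Gp$}-Modules \boldmath{$V_\lambda$} and
\boldmath{$U_\lambda$}}

In this section the ground field is $\FF$, and all arguments hold equally over
any extension of it. Put $V_\lambda=\Gp\,\psi_{\Lambda^r}\subset M_\bq$. The
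{\it Jucys--Murphy elements} of $\Gp$ are defined by $J_1=1$ and
$J_{k+1}=(T_k-\ve D_k)J_kT_k$. The next result is \cite[Theorem 6.2]{JN}.

\begin{theor}\label{basis}
The vectors $C\psi_\Lambda$, with $C\in\cC$ and $\Lambda$ standard of shape
$\lambda$, form a basis of $V_\lambda$. Moreover
$$
X_k\,C\psi_\Lambda=J_k\,C\psi_\Lambda=q_{\Lambda_k}^{\pm1}\,C\psi_\Lambda,
$$
where the sign is plus if the word $C$ contains $C_k$, and minus otherwise.
\end{theor}

\begin{proof}
These vectors lie in $V_\lambda$, and their leading terms show that they are
independent. Their span contains $\psi_{\Lambda^r}$ and is stable under $\Cl$. By
Theorem \ref{action} it is stable under each $T_k$, so it is $V_\lambda$. The
formula for $X_k$ holds because $\psi_\Lambda$ has weight $\Lambda$. As
$\Lambda_1=(1,1)$, the element $X_1$ acts on $V_\lambda$ as $1=J_1$. Then $X_k$
acts as $J_k$ by (\ref{affine}) and induction.
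\end{proof}

For each box $a=(i,i)$ we have
\begin{equation}\label{right}
\psi_\Lambda\,C_{\Delta(a)}=C_{\Lambda(a)}\,\psi_\Lambda.
\end{equation}
To see this, take $x=x(h)$ from Lemma \ref{curve} with $z=\bq$ and $r=i$. Since
$x_a=1$, the vector $C_{\Delta(a)}\in M_x$ has weight $\Delta$. By Lemma
\ref{ranktwo}(b) the vector $C_{\Lambda(a)}^{-1}\psi_\Lambda(x)\,C_{\Delta(a)}$
then has weight $\Lambda$. Its leading term is $T_{w_\Lambda}$, so it equals
$\psi_\Lambda(x)$ by Proposition \ref{generic}(b). Now put $h=0$.

Let $B_\lambda$ be the Clifford algebra generated by the $\ell$ elements
$C_{\Delta(i,i)}$. By (\ref{right}) and Theorem \ref{basis}, the space
$V_\lambda$ is a free right $B_\lambda$-module. A basis is formed by those
$C\psi_\Lambda$ for which $C$ contains none of the letters $C_{\Lambda(i,i)}$.
The rank is $2^{n-\ell}m_\lambda$, where $m_\lambda$ is the number of standard
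tableaux of shape $\lambda$. We will use Schur's identity
\begin{equation}\label{schur}
\sum_\lambda2^{\,n-\ell}\,m_\lambda^2=n!\,,
\end{equation}
where $\lambda$ runs over the strict partitions of $n$ and $\ell$ is the number
of its parts. See \cite{Sch}, or \cite{Sa} for a bijective proof.

\begin{theor}\label{structure}
The action on the modules $V_\lambda$ is an isomorphism of
$\mathbb Z_2$-graded algebras
$\Gp\to\bigoplus_\lambda\operatorname{End}_{B_\lambda}V_\lambda$.
\end{theor}

\begin{proof}
Let $v=C\psi_\Lambda$ run through the above bases for all $\lambda$. On each
$vB_\lambda$ the $J_k$ act as scalars, and these scalars determine $v$. Indeed,
the values of $J_k+J_k^{-1}$ give the sequence of contents. This sequence gives
$\Lambda$, since the boxes of one content are filled from the top down. Then $C$
is determined, because $q_a\ne q_a^{-1}$ for $c(a)>0$. Hence the projection of
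$\bigoplus_\lambda V_\lambda$ onto each $vB_\lambda$ is a polynomial in the
$J_k$.

Also $\Gp\,v=V_\lambda$. So the image of $\Gp$ contains a map which sends $v$ to
any given vector of $V_\lambda$ and kills the other basis vectors. Thus the
homomorphism is onto. By (\ref{schur}) its target has dimension
$\sum_\lambda2^\ell(2^{n-\ell}m_\lambda)^2=2^nn!$, which is the dimension of
$\Gp$.
\end{proof}

Take a minimal even idempotent $\gamma\in B_\lambda$ and put
$U_\lambda=V_\lambda\gamma$. By (\ref{right}) this is the module $U_\lambda$ of
\cite{JN}. As there, a graded module is called {\it absolutely irreducible} if
its supercommutant consists of scalars. We obtain
\cite[Corollary 6.4, Theorem 6.7 and Corollary 6.8]{JN}.

\begin{corol}
The algebra $\Gp$ is semisimple. The $U_\lambda$ form a complete set of pairwise
non-equivalent graded irreducible modules, and they stay irreducible over every
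extension of $\FF$. The module $U_\lambda$ is absolutely irreducible exactly when
$\ell$ is even. The module $V_\lambda$ is a direct sum of
$2^{\lfloor\ell/2\rfloor}$ copies of $U_\lambda$.
\end{corol}

\begin{proof}
Equivalence is understood up to a change of parity. Over any field containing
$\CC$, the Clifford algebra $B_\lambda$ is a direct sum of
$2^{\lfloor\ell/2\rfloor}$ copies of its only graded irreducible module
$B_\lambda\gamma$. The algebra $\gamma B_\lambda\gamma$ has the scalars as its
even part, and its odd part vanishes exactly when $\ell$ is even. By Theorem
\ref{structure}, the algebra $\Gp$ is a direct sum of matrix algebras over the
$B_\lambda$. The Morita equivalence given by $V_\lambda$ takes $B_\lambda$ to
$V_\lambda$ and $B_\lambda\gamma$ to $U_\lambda$. All the assertions follow.
\end{proof}

\end{document}
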